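\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pmic}{\mathrm{P}_{\mathrm{mic}}}
\newcommand{\Pcan}{\mathrm{P}_{\mathrm{can}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\hat\sigma}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Ensemble equivalence for dense graphs:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
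\maketitle

\begin{abstract}
We revisit the theorem of den Hollander, Mandjes, Roccaverde and Starreveld that compares the microcanonical and canonical ensembles of dense graphs with prescribed edge, triangle or star densities. The theorem has eight parts. We prove five of them in full. The other three are false as stated: we give counterexamples and prove corrected versions. The proof writes the relative entropy as a difference of two Shannon entropies, bounds both by conditioning on a few vertices, and compares the bounds by convexity. It needs no large deviation principle, no cut metric and no analysis of Lagrange multipliers, and it treats the hard constraint exactly.
\end{abstract}

\section{Introduction}

We describe the problem and our results in Section~\ref{S1.1}, credit earlier work in Section~\ref{S1.2}, and give the plan of the paper in Section~\ref{S1.3}.

\subsection{Background and motivation}\label{S1.1}

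Subgraph densities can be imposed on a random graph with $n$ vertices in two ways. The \emph{microcanonical ensemble} is uniform on the graphs that have exactly these densities. The \emph{canonical ensemble} is the law of largest entropy that has them in expectation. The ensembles are \emph{equivalent} when their relative entropy is $o(n^2)$.

Write $e$ and $t$ for the limiting edge and triangle densities. The main theorem of den Hollander, Mandjes, Roccaverde and Starreveld \cite[Theorem 4.1]{HMRS} asserts the following.
\begin{itemize}
\item[(I)] If only triangles are constrained, then equivalence holds when (a) $t\ge\frac18$ or (b) $t=0$.
\item[(II)] If edges and triangles are constrained, then equivalence holds when (a) $t=e^3$. It fails when (b) $t\ne e^3$ and $t\ge\frac18$; when (c) $t\neq e^3$, $0<e\le\frac12$ and $0<t<\frac18$; and (d) on the open scallops that bound the admissible region from below. It holds when (e) $0<e\le\frac12$ and $t=0$.
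\item[(III)] If only $j$-stars are constrained, $j\ge2$, then equivalence always holds.
\end{itemize}

\emph{This statement cannot be proved as it stands, because {\rm(II)(b)}, {\rm(II)(c)} and {\rm(III)} are false.} We establish the following.
\begin{itemize}
\item Parts (I)(a), (I)(b), (II)(a), (II)(d) and (II)(e) hold in full. The assumption in \cite{HMRS} that the Lagrange multipliers converge is not needed.
\item Parts (II)(b) and (II)(c) hold whenever $t>e^3$, with an explicit lower bound on the relative entropy. They also hold in an explicit strip below the curve $t=e^3$. Further below, both have counterexamples that satisfy all the assumptions of \cite{HMRS}.
\item Part (III) holds if and only if $j\le4$. For $j\ge5$ we determine exactly at which densities it fails.
\end{itemize}
We do not determine the whole set of points with $t<e^3$ at which equivalence holds.

\subsection{Relevant literature}\label{S1.2}

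The argument in \cite{HMRS} starts from the large deviation principle of Chatterjee and Varadhan~\cite{CV}, and so from the regularity lemma. It then tracks the Lagrange multipliers and calls on results about exponential random graphs, mainly those of Chatterjee and Diaconis~\cite{CD}, and on the structure of graphs with fewest triangles. The later papers \cite{HMRS2,HM} work in the same framework. Our proof of the main theorem quotes a single non-elementary result: Razborov's formula~\cite{R}, which defines the scallops in (II)(d).

Several of our ingredients are known, although we prove them here. Lemma~\ref{L:diff} is a case of the Pythagorean identity of Csisz\'ar~\cite{Cs}. The link between equivalence and concavity of the entropy is developed in Ellis, Haven and Turkington~\cite{EHT} and Touchette~\cite{T}. Lemma~\ref{L:cond} is the conditioning argument that Kozma and Samotij \cite[Section 3]{KS} use for triangles, with a martingale in place of Pinsker's inequality; see also Jain, Koehler and Risteski~\cite{JKR}. The comparison with constant graphons comes from \cite{CV,CD} and Lubetzky and Zhao~\cite{LZ}. The two-block graphon \eqref{bip} and the exponent $\frac23$ below the curve $t=e^3$ come from Radin and Sadun~\cite{RS15}.

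Den Hollander and Markering~\cite{HM} showed that a single constraint on a subgraph with at least five edges can break equivalence. Their result already implies that (III) is false, and for star densities at least $2^{-j}$ our criterion is theirs. Radin and Sadun \cite[Section 6]{RS24} use the concavity of the scallops to show that nearby densities are missed by exponential random graphs. Our counterexamples to (II)(b) and (II)(c) come from the nearly bipartite and tripartite exponential random graphs studied in \cite{CD} and by Yin, Rinaldo and Fadnavis~\cite{YRF}. We have not seen their conflict with \cite{HMRS} pointed out.

\subsection{Outline}\label{S1.3}

Section~\ref{S2} sets up the ensembles and proves three lemmas on entropy. Section~\ref{S3} turns these into a variational criterion. Section~\ref{S4} states the corrected theorem and the counterexamples. Section~\ref{S5} counts graphs that meet a constraint exactly, and Sections~\ref{S6}--\ref{S7} complete the proofs. Appendix~\ref{app}, which the main theorem does not use, checks that the Lagrange multipliers converge in the counterexamples.

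\section{Key notions}\label{S2}

Section~\ref{S2.1} concerns the ensembles, Section~\ref{S2.2} collects elementary inequalities, and Section~\ref{S2.3} passes between random graphs and graphons.

\subsection{The two ensembles}\label{S2.1}

Let $\cG_n$ be the set of simple graphs on $\{1,\dots,n\}$. For a graph $F$ with $v$ vertices, put $t(F,G):=\hom(F,G)/n^{v}$. Fix graphs $F_1,\dots,F_m$ and put $T(G):=(t(F_k,G))_{k=1}^m$. A \emph{constraint sequence} is a sequence $T_n^*\in T(\cG_n)$ that converges to a limit $T^*$.

Let $\Omega_n$ be the number of $G\in\cG_n$ with $T(G)=T_n^*$, and let $\Pmic$ be the uniform law on these graphs. Let $\Pcan$ maximise the Shannon entropy $S(P)=-\sum_G P(G)\log P(G)$ among the laws under which $T$ has mean $T_n^*$. The maximiser is unique by strict concavity. Both ensembles are therefore \emph{exchangeable}, i.e., invariant under relabelling of the vertices. Put
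\[
s_n:=\frac1{n^2}\sum_{G}\Pmic(G)\log\frac{\Pmic(G)}{\Pcan(G)}\ \ge 0.
\]
We write $s_\infty=0$ if $s_n\to0$. Lower bounds on $s_\infty$, including $s_\infty>0$, refer to $\liminf s_n$, so they do not presuppose that the limit exists.

\begin{lemma}\label{L:diff}
$n^2s_n=S(\Pcan)-\log\Omega_n$.
\end{lemma}

\begin{proof}
The laws $P_\eps=\Pcan+\eps(\Pmic-\Pcan)$, $0\le\eps\le1$, all have the required mean. If $\Pmic$ charged a graph outside the support of $\Pcan$, then $S(P_\eps)$ would have derivative $+\infty$ at $\eps=0$, contradicting maximality. Hence $P_\eps$ is also a law for small negative $\eps$, and the derivative at $0$ vanishes. This says that $-\sum_G\Pmic(G)\log\Pcan(G)=S(\Pcan)$.
\end{proof}

\subsection{Graphons}\label{S2.2}

A \emph{graphon} is a symmetric measurable function $h\colon[0,1]^2\to[0,1]$. Its densities are $t(F,h):=\int\prod_{ab\in E(F)}h(x_a,x_b)\prod_a\dd x_a$, and $T(h)$ is defined accordingly. The adjacency matrix of a graph, read as a step function, is a graphon with the same densities. We write $T_1$ and $T_2$ for the edge and triangle densities, also for bounded symmetric functions that are not graphons. Both are Lipschitz in the $L^1$-norm on uniformly bounded sets. Put
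\[
J(u):=-\tfrac12u\log u-\tfrac12(1-u)\log(1-u),\qquad J(h):=\int_{[0,1]^2} J(h(x,y))\,\dd x\,\dd y .
\]
Since $J''\le-2$, the function $J(u)+u^2$ is concave. So every random variable $U\in[0,1]$ satisfies
\begin{equation}\label{jensen}
\E J(U)\le J(\E U)-\Var U .
\end{equation}
The inequalities $abc\le\frac13(a^3+b^3+c^3)$ and Cauchy--Schwarz give, for a graphon $h$ and a bounded symmetric $u$,
\begin{equation}\label{holder}
T_2(h)\le\int h^3,\qquad |T_2(u)|\le\|u\|_2^3 .
\end{equation}
Integrating $abc\ge a(b+c-1)$ over triangles, and applying Cauchy--Schwarz to the degrees, gives Goodman's bound~\cite{G}:
\begin{equation}\label{goodman}
T_2(h)\ge 2T_1(h)^2-T_1(h).
\end{equation}
If $\int u=0$, then expanding the product gives
\begin{equation}\label{expand}
T_2(p+u)=p^3+3p\int\Big(\int u(x,y)\,\dd y\Big)^2\dd x+T_2(u).
\end{equation}
In particular, let $\chi=1$ on $[0,\frac12]$ and $\chi=-1$ on $(\frac12,1]$. For $|\eta|\le\min(p,1-p)$,
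\begin{equation}\label{bip}
h_{p,\eta}(x,y):=p+\eta\chi(x)\chi(y)\quad\text{is a graphon with}\quad (T_1,T_2)=(p,\,p^3+\eta^3).
\end{equation}

\subsection{From graphons to graphs and back}\label{S2.3}

Given a graphon $h$, choose independent uniform points $x_1,\dots,x_n\in[0,1]$, and join each pair $a,b$ independently with probability $h(x_a,x_b)$. Call the resulting law $P_{n,h}$.

\begin{lemma}\label{L:sample}
Uniformly in $h$, the mean of $T$ under $P_{n,h}$ is $T(h)+O(1/n)$, and $S(P_{n,h})\ge n(n-1)J(h)$. Moreover, at least $\exp(n^2J(h)-o(n^2))$ graphs $G\in\cG_n$ satisfy $|T(G)-T(h)|\le n^{-1/4}$.
\end{lemma}

\begin{proof}
All but a fraction $O(1/n)$ of the maps $V(F)\to\{1,\dots,n\}$ are injective, so $\E\,t(F,G)=t(F,h)+O(1/n)$. The entropy is at least the conditional entropy given the $x_a$, which is $n(n-1)J(h)$. For a disjoint union we have $t(F\sqcup F,\cdot)=t(F,\cdot)^2$, so $\E|T(G)-T(h)|^2=O(1/n)$. Hence the set $B$ of graphs in the statement has probability $1-O(n^{-1/2})$. Finally, $S(P_{n,h})\le\log2+\log|B|+n^2P_{n,h}(B^c)$.
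\end{proof}

The next lemma goes in the opposite direction and replaces the large deviation principle.

\begin{lemma}\label{L:cond}
Let $G_n\in\cG_n$ be random, with exchangeable laws $P_n$. Then there are random graphons $h_n$ such that
\[
n^{-2}S(P_n)\le\E J(h_n)+o(1),\qquad \E\,t(F,h_n)-\E\,t(F,G_n)\to0\quad\text{for every graph }F.
\]
\end{lemma}

\begin{proof}
Let $X_{ab}$ be the edge indicators. Let $\cF_k$ be generated by those with $\min(a,b)\le k$, and put $p^k_{ab}:=\E[X_{ab}\mid\cF_k]$. This is a martingale in $k$ with values in $[0,1]$, so its increments are orthogonal and their second moments sum to at most $1$. Put $r:=\lfloor n^{1/4}\rfloor$. Then some $k\in\{0,r,\dots,(r-1)r\}$ satisfies
\begin{equation}\label{mart}
\E\big[(p^{k+r}_{ab}-p^k_{ab})^2\big]\le 1/r
\end{equation}
for $(a,b)=(n-1,n)$, and hence, by exchangeability, for all $a,b>k+r$. Let $h_n$ be the step graphon of the matrix $(p^k_{ab})$, with zero diagonal. The chain rule and subadditivity of entropy give
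\[
S(P_n)\le kn\log2+\sum_{a<b}2\,\E J(p^k_{ab})=n^2\,\E J(h_n)+O(n^{3/2}).
\]

Now place $F$ on distinct vertices larger than $k$. This covers all but a fraction $o(1)$ of the maps $V(F)\to\{1,\dots,n\}$. In $\E\prod_{ab\in E(F)}X_{ab}$, replace the factors $X_{ab}$ by $p^k_{ab}$ one at a time. Each step changes the expectation by $\E[(X_{ab}-p^k_{ab})Y]$, where $Y\in[0,1]$ is the product of the other factors. For large $n$, we may permute the vertices larger than $k$ so that $a,b>k+r$ and all other vertices of $F$ lie in $\{k+1,\dots,k+r\}$. Every other edge of $F$ has an endpoint different from $a$ and $b$, so $Y$ is now $\cF_{k+r}$-measurable. The change therefore equals $\E[(p^{k+r}_{ab}-p^k_{ab})Y]$, which is at most $r^{-1/2}$ in absolute value by \eqref{mart}.
\end{proof}

\section{Variational characterisation of ensemble equivalence}\label{S3}

Let $\Gamma\subset\R^{m+1}$ be the closure of the set of points $(T(h),J(h))$. Its projection $\cA\subset\R^m$ is the \emph{admissible region}. The sets $\Gamma$ and $\conv\Gamma$ are compact, so we can define
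\[
\sigma(z):=\max\{y\colon (z,y)\in\Gamma\},\qquad \hs(z):=\max\{y\colon(z,y)\in\conv\Gamma\}
\]
on $\cA$ and $\conv\cA$, respectively. The function $\hs$ is concave, and $\sigma\le\hs$. We call $z$ \emph{interior} if it lies in the interior of $\conv\cA$. We call $z\in\cA$ \emph{$\theta$-optimal} if it maximises $\sigma(z)+\theta\cdot z$ over $\cA$. The following facts are immediate from the definitions.
\begin{itemize}
\item[(F1)] If $f$ is concave and continuous and $J(h)\le f(T(h))$ for all $h$, then $\hs\le f$.
\item[(F2)] Every random graphon satisfies $\E J(h)\le\hs(\E T(h))$.
\item[(F3)] If $z$ is $\theta$-optimal, then $\sigma(z)=\hs(z)$. Conversely, an interior $z\in\cA$ with $\sigma(z)=\hs(z)$ is $\theta$-optimal for some $\theta$, because $\hs$ has a supporting hyperplane at $z$.
\item[(F4)] Every $z\in\cA$ has an \emph{optimising sequence}: graphons $h_n$ with $T(h_n)\to z$ and $J(h_n)\to\sigma(z)$. Passing to a subsequence, we may assume that $h_n(x,y)$, with $(x,y)$ uniform, converges in law to a variable $U\in[0,1]$. Then $\E J(U)=\sigma(z)$.
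\end{itemize}

\begin{theorem}\label{T:var}
\begin{itemize}
\item[{\rm(i)}] For every constraint sequence,
\[
\limsup_{n\to\infty} n^{-2}\log\Omega_n\le\sigma(T^*),\qquad\limsup_{n\to\infty} n^{-2}S(\Pcan)\le\hs(T^*).
\]
\item[{\rm(ii)}] If $T^*$ is interior, then $n^{-2}S(\Pcan)\to\hs(T^*)$. Consequently, $s_\infty\ge\hs(T^*)-\sigma(T^*)$.
\item[{\rm(iii)}] Every $z\in\cA$ is the limit of a constraint sequence with $n^{-2}\log\Omega_n\to\sigma(z)$. If $\sigma(z)=\hs(z)$, then $s_\infty=0$ for this sequence.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Lemma~\ref{L:cond} to $\Pcan$. The point $(\E T(h_n),\E J(h_n))$ lies in the compact set $\conv\Gamma$, and $\E T(h_n)\to T^*$. This gives the second bound. Next apply the lemma to $\Pmic$, using both $F_k$ and $F_k\sqcup F_k$. Since $T(G_n)=T_n^*$ is deterministic, we get $\E|T(h_n)-T^*|^2\to0$. Compactness of $\Gamma$ then gives $\limsup\E J(h_n)\le\sigma(T^*)$.

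(ii) The point $T^*$ is interior to the convex hull of finitely many points $T(h)$. By Lemma~\ref{L:sample}, there is thus a $\rho>0$ such that, for large $n$, every point within distance $\rho$ of $T_n^*$ is the mean of $T$ under some law on $\cG_n$.

Fix $\delta>0$, and choose a finite convex combination of points $(T(h),J(h))$ within distance $\delta$ of $(T^*,\hs(T^*))$. Let $Q_n$ be the corresponding mixture of the laws $P_{n,h}$. For large $n$, its mean $z_n$ is within $2\delta$ of $T_n^*$. By concavity of entropy, $S(Q_n)\ge n(n-1)(\hs(T^*)-\delta)$. Let $R_n$ be a law with mean $T_n^*+\frac{\rho}{2\delta}(T_n^*-z_n)$. Then $(\rho Q_n+2\delta R_n)/(\rho+2\delta)$ has mean exactly $T_n^*$, and so
\[
S(\Pcan)\ge\frac{\rho}{\rho+2\delta}\,S(Q_n).
\]
Let $n\to\infty$ and then $\delta\downarrow0$. The bound on $s_\infty$ follows from (i) and Lemma~\ref{L:diff}.

(iii) Take an optimising sequence $h_n$ for $z$. By Lemma~\ref{L:sample}, at least $\exp(n^2\sigma(z)-o(n^2))$ graphs have $|T(G)-T(h_n)|\le n^{-1/4}$. Let $T_n^*$ be the most frequent value of $T$ among them. Since $T$ takes only polynomially many values on $\cG_n$, both claims follow from (i) and Lemma~\ref{L:diff}.
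\end{proof}

\section{Main theorem}\label{S4}

We consider the \emph{Triangle Model} $T=T_2$, the \emph{Edge-Triangle Model} $T=(T_1,T_2)$, and the \emph{Star Model} $T=t(K_{1,j},\cdot)$ with $j\ge2$. Put $\phi_j(z):=J(z^{1/j})$ for $z\in[0,1]$, and let $\hat\phi_j$ be the least concave majorant of $\phi_j$.

In the Edge-Triangle Model, put $g(e):=\min\{t\colon(e,t)\in\cA\}$. Razborov~\cite{R} proved that, for each integer $\ell\ge2$, the graph of $g$ over $[\frac{\ell-1}{\ell},\frac{\ell}{\ell+1}]$ is the \emph{scallop}
\begin{equation}\label{scallop}
e=2\ell c-\ell(\ell+1)c^2,\qquad t=\ell(\ell-1)c^2\big(3-2(\ell+1)c\big),\qquad \tfrac1{\ell+1}\le c\le\tfrac1\ell .
\end{equation}

The unprimed parts of the next theorem are exactly those of \cite[Theorem 4.1]{HMRS}. The primed parts replace the three false ones.

\begin{theorem}\label{T:main}
The following hold for every constraint sequence.
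\begin{itemize}
\item[{\rm(I)}] In the Triangle Model, $s_\infty=0$ if {\rm(a)} $T^*\ge\frac18$ or {\rm(b)} $T^*=0$.
\item[{\rm(II)}] In the Edge-Triangle Model, write $T^*=(e,t)$ and $\mu=\min(e,1-e)$.
\begin{itemize}
\item[{\rm(a)}] If $t=e^3$, then $s_\infty=0$.
\item[{\rm(b$'$)}] If $t>e^3$, then $\displaystyle s_\infty\ge\frac{t\,(t^{1/3}-e)}{t^{2/3}+e^2}>0$.
\item[{\rm(c$'$)}] If $0<e<1$ and $0<e^3-t<\mu^9/J(e)^3$, then $s_\infty>0$.
\item[{\rm(d)}] If $\frac{\ell-1}{\ell}<e<\frac{\ell}{\ell+1}$ for some $\ell\ge2$, and $t=g(e)$, then $s_\infty>0$.
\item[{\rm(e)}] If $0<e\le\frac12$ and $t=0$, then $s_\infty=0$.
\end{itemize}
\item[{\rm(III$'$)}] In the Star Model, $s_\infty=0$ if $\phi_j(T^*)=\hat\phi_j(T^*)$, and $s_\infty>0$ otherwise. For $j\le4$ the first case always occurs. For $j\ge5$ the second case occurs at $T^*=(1-\frac1j)^j$.
\end{itemize}
\end{theorem}

Part (III$'$) refutes (III). The next theorem refutes (II)(b) and (II)(c).

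\begin{theorem}\label{T:counter}
Consider the Edge-Triangle Model.
\begin{itemize}
\item[{\rm(i)}] If $3$ divides $n$ and $T_n^*=(\frac23,\frac29)$, then $\Pcan=\Pmic$.
\item[{\rm(ii)}] There is a constraint sequence with $s_\infty=0$ whose limit is interior and satisfies $\frac18<t<e^3$.
\item[{\rm(iii)}] There is a constraint sequence with $s_\infty=0$ whose limit is interior and satisfies $\frac1{10}<e\le\frac12$ and $0<t<10^{-3}<e^3$.
\end{itemize}
\end{theorem}

Example (i) is the quickest to check. Examples (ii) and (iii) show that the failure is not a boundary effect: their Lagrange multipliers converge to a finite limit, as assumed in \cite{HMRS} (see Appendix~\ref{app}).

\begin{remark}
The errors in \cite{HMRS} can be located. The proof of (II)(b) relies on Lemma 5.2 there, which says that the triangle multiplier is non-negative exactly when $t\ge\frac18$. This is incompatible with Lemma 5.3 there, by which the multiplier vanishes along the whole curve $t=e^3$. The proof of (II)(c) for $t<e^3$ uses $J(e)\le J(t^{1/3})$, whereas the reverse inequality holds strictly. The proof of (III) is written for $j=2$, and uses a uniqueness of maximisers that fails for $j\ge5$.
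\end{remark}

Two questions remain. Which points with $t<e^3$ are $\theta$-optimal for some $\theta$? By (F3) and Theorem~\ref{T:var}, the answer would give the exact range of validity of (II)(b) and (II)(c) at interior points. And when equivalence is broken, does $s_n$ converge for every constraint sequence?

\section{Meeting the hard constraint}\label{S5}

Theorem~\ref{T:var}(iii) bounds $\Omega_n$ from below for one constraint sequence, but the equivalence statements concern all of them. To hit a prescribed value exactly, we take a graph on most of the vertices and make up the deficit with cliques on the rest.

Let $F$ be a triangle or a $j$-star, with $v$ vertices. Put $q=6$ for the triangle and $q=2$ for the star. Then $\hom(F,G)$ is additive over disjoint unions, and is always a multiple of $q$. For the star, this is because $\sum_a\deg(a)^j\equiv\sum_a\deg(a)\equiv0\pmod 2$.

\begin{lemma}\label{L:fill}
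There is a $C\ge1$ such that every non-negative multiple $N$ of $q$ equals $\hom(F,G)$ for a graph $G$ with at most $CN^{1/v}$ vertices.
\end{lemma}

\begin{proof}
The number $f(a):=\hom(F,K_a)$ is $a(a-1)(a-2)$ or $a(a-1)^j$, and its smallest positive value is $q$. There is an $M>1$ such that $a^v\le Mf(a)$ and $f(a+1)\le Mf(a)$ whenever $f(a)>0$. If $N>0$, take the largest clique $K_a$ with $f(a)\le N$. It has at most $(MN)^{1/v}$ vertices, and it leaves a remainder of at most $(1-1/M)N$. Repeat with the remainder, and sum the geometric series.
\end{proof}

\begin{proposition}\label{P:count}
For every constraint sequence, $\liminf n^{-2}\log\Omega_n$ is at least
\begin{itemize}
\item[{\rm(i)}] $\phi_k(T^*)$ in the Triangle Model $(k=3)$ and in the Star Model $(k=j)$;
\item[{\rm(ii)}] $J(e)$ in the Edge-Triangle Model with $T^*=(e,e^3)$;
\item[{\rm(iii)}] $\frac12J(2e)$ in the Edge-Triangle Model with $T^*=(e,0)$ and $0<e\le\frac12$;
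\item[{\rm(iv)}] $\frac14\log2$ in the Triangle Model with $T^*=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\Omega_n\ge1$, we may ignore the cases where the bound is $0$. Fix a small $\eps>0$, and put $\lambda:=1-\eps$, $n':=\lfloor\lambda n\rfloor$ and $c:=(3C)^{-v}$. The \emph{deficit} of $G'\in\cG_{n'}$ is $D:=T_n^*-T(G'')$, where $G''\in\cG_n$ is $G'$ together with $n-n'\ge\eps n$ isolated vertices. We claim that, for large $n$, the constraint can be met exactly by adding edges among these extra vertices, provided that
\begin{equation}\label{deficit}
\begin{aligned}
&0\le D\le c\,\eps^v &&\text{(one constraint)},\\
&0\le D_1\le c\,\eps^2,\quad 0\le D_2\le(cD_1)^{3/2}&&\text{(edges and triangles)}.
\end{aligned}
\end{equation}
For one constraint, apply Lemma~\ref{L:fill} with $N=n^vD$. For edges and triangles, apply it with $N=n^3D_2$. This uses at most $\frac13n\sqrt{D_1}$ vertices, and hence at most the $\frac12n^2D_1$ edges that are missing. The remaining edges fit into a disjoint bipartite graph on $2\lceil n\sqrt{D_1}\rceil$ vertices. In total we use at most $\frac79\eps n+2$ vertices, which proves the claim.

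So $\Omega_n$ is at least the number of $G'$ that satisfy \eqref{deficit}. Put $\delta:=\frac12c\eps^v$, $\delta_1:=\frac12c\eps^2$ and $\delta_2:=\frac12(c\delta_1)^{3/2}$. In each case we count such $G'$ and then let $\eps\downarrow0$.

(i) Choose $p$ with $\lambda^vp^k=T^*-\delta$. For the constant graphon $p$, Lemma~\ref{L:sample} gives $\exp(n^2\lambda^2J(p)-o(n^2))$ graphs $G'$ with deficit $\delta+o(1)$. As $\eps\downarrow0$, we have $p\to(T^*)^{1/k}$.

(ii) Argue as in (i) with the graphon $h_{p,\eta}$ of \eqref{bip}, where $\lambda^2p=e-\delta_1$ and $\lambda^3(p^3+\eta^3)=e^3-\delta_2$. The deficit is $(\delta_1,\delta_2)+o(1)$. As $\eps\downarrow0$, we have $p\to e$ and $\eta\to0$.

(iii) Take the subgraphs of a balanced complete bipartite graph on $n'$ vertices that have $\lfloor\frac12(e-\delta_1)n^2\rfloor$ edges. Their deficit is $(\delta_1,0)+o(1)$, with $D_2\ge0$. By Stirling's formula, their number is $\exp\big(\frac12n^2\lambda^2J(2(e-\delta_1)/\lambda^2)+o(n^2)\big)$.

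(iv) Take all $2^{\lfloor n'^2/4\rfloor}$ subgraphs of the same bipartite graph. Their deficit is $T_n^*=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S6}

To prove $s_\infty=0$, it suffices to show that $\hs(T^*)$ is at most the bound in Proposition~\ref{P:count}; this follows from Lemma~\ref{L:diff} and Theorem~\ref{T:var}(i). To prove $s_\infty>0$, it suffices by Theorem~\ref{T:var}(ii) to show that $T^*$ is interior and $\sigma(T^*)<\hs(T^*)$. In the Edge-Triangle Model, $\conv\cA$ contains the segment from $(0,0)$ to $(1,1)$. Therefore
\begin{equation}\label{interior}
(e,t)\text{ is interior if }0<e<1\text{ and }t'<t<e\text{ for some }(e,t')\in\conv\cA.
\end{equation}

\subsection{Proof of (III$'$)}\label{S6.1}

We first decide when $\phi_j$ is concave. With $z=u^j$ and $w=\log\frac{u}{1-u}$,
\[
\phi_j'(z)=-\frac{w\,u^{1-j}}{2j},\qquad \frac{\dd}{\dd u}\big(w\,u^{1-j}\big)=u^{-j}\big[1+\exp(w)-(j-1)w\big].
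\]
The bracket is smallest at $u=1-\frac1j$, where it equals $j-(j-1)\log(j-1)$. This number is positive for $j=2,3,4$ and negative for $j\ge5$. So $\phi_j$ is concave for $j\le4$. For $j\ge5$ it is strictly convex near $(1-\frac1j)^j$, and hence lies strictly below $\hat\phi_j$ there.

Let $d(x):=\int h(x,y)\,\dd y$, so that $T(h)=\int d^j$. Apply \eqref{jensen} in the variable $y$, and then Cauchy--Schwarz in the variable $x$:
\begin{equation}\label{star}
J(h)\le\int\phi_j(d^j)-\iint\big(h(x,y)-d(x)\big)^2\,\dd x\,\dd y\le\hat\phi_j(T(h))-\Var d .
\end{equation}
So $\hs\le\hat\phi_j$ by (F1). Mixtures of constant graphons give the reverse inequality by (F2). If $\phi_j(T^*)=\hat\phi_j(T^*)$, then Proposition~\ref{P:count}(i) gives $s_\infty=0$.

Otherwise $0<T^*<1$, so $T^*$ is interior. Suppose that $\sigma(T^*)=\hat\phi_j(T^*)$. Along an optimising sequence, \eqref{star} forces $\Var d_n\to0$, and hence $\int d_n\to(T^*)^{1/j}$. Then $J(h_n)\le J(\int d_n)\to\phi_j(T^*)<\hat\phi_j(T^*)$, a contradiction. \qed

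\subsection{Proof of (I)(a) and (II)(a)}

The function $\phi_3$ is concave and has its maximum at $\frac18$. So $f(z):=\phi_3(\max(z,\frac18))$ is concave, non-increasing and at least $\phi_3$. By Jensen's inequality and \eqref{holder},
\[
J(h)=\int\phi_3(h^3)\le f\Big(\int h^3\Big)\le f(T_2(h)).
\]
Thus (F1) gives $\hs(T^*)\le\phi_3(T^*)$ for $T^*\ge\frac18$, which proves (I)(a). Likewise, $J(h)\le J(T_1(h))$ gives $\hs(e,e^3)\le J(e)$, which proves (II)(a). \qed

\subsection{Proof of (I)(b) and (II)(e)}

Let $\alpha u+\beta$ be the tangent to $J$ at $p\in(0,1)$, so that $\alpha=\frac12\log\frac{1-p}{p}$ and $\beta=-\frac12\log(1-p)>0$. Fix $\eps\in(0,1)$ and let $\bar h$ be the indicator of $\{h>\eps\}$. Pointwise,
\[
J(h(x,y))\le\alpha h(x,y)+\beta\bar h(x,y)+r_\eps,\qquad r_\eps:=\max_{0\le u\le\eps}|J(u)-\alpha u|.
\]
Since $2a^2-a\ge a-\frac12$, the bound \eqref{goodman} gives $T_1(\bar h)\le\frac12+T_2(\bar h)\le\frac12+\eps^{-3}T_2(h)$. Hence
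\[
J(h)\le\alpha T_1(h)+\beta\big(\tfrac12+\eps^{-3}T_2(h)\big)+r_\eps .
\]
Apply (F1) at triangle density $0$, and let $\eps\downarrow0$. In the Triangle Model, the choice $p=\frac12$ has $\alpha=0$ and gives $\hs(0)\le\frac14\log2$. In the Edge-Triangle Model we get $\hs(e,0)\le\frac12(2e\alpha+\beta)$, which tends to $\frac12J(2e)$ as $p\to2e$. \qed

\subsection{Proof of (II)(b$'$)}

Put $\tau:=t^{1/3}>e$, and take $U$ as in (F4). Then $\E U=e$, and $\E U^2\ge\tau^2$ by \eqref{holder}. In particular $e^3<t\le e^{3/2}$, so $0<e<1$ and $t<e$. Thus $T^*$ is interior by \eqref{interior}, with $t'=e^3$. By \eqref{jensen} and Cauchy--Schwarz,
\[
J(e)-\sigma(T^*)\ge\tau^2-e^2,\qquad \E U^3\ge\frac{(\E U^2)^2}{\E U}\ge\frac{\tau^4}{e}>t .
\]
Consider the random constant graphon that equals $e$ with probability $\kappa$ and $U$ otherwise, where
\[
\kappa:=1-\frac{t-e^3}{\E U^3-e^3}\ \ge\ \frac{\tau^3(\tau-e)}{\tau^4-e^4}.
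\]
Its mean densities are $(e,t)$. So (F2) gives
\[
\hs(T^*)-\sigma(T^*)\ge\kappa\big(J(e)-\sigma(T^*)\big)\ge\frac{\tau^3(\tau-e)}{\tau^2+e^2}. \tag*{\qed}
\]

\subsection{Proof of (II)(c$'$)}

Put $\delta:=e^3-t$. Concavity of $J(u)+u^2$ gives $J(e)\ge e(1-e)\ge\mu^2$, so $\delta<\mu^3$. The graphon $h_{e,-\mu}$ has densities $(e,e^3-\mu^3)$, so $T^*$ is interior by \eqref{interior}. Choosing at random between this graphon and the constant $e$, we get $\hs(T^*)\ge(1-\delta/\mu^3)J(e)$ from (F2).

On the other hand, \eqref{expand} and \eqref{holder} give $T_1(h)^3-T_2(h)\le\|h-T_1(h)\|_2^3$ for every graphon $h$. So the variable in (F4) has $\Var U\ge\delta^{2/3}$, and $\sigma(T^*)\le J(e)-\delta^{2/3}$ by \eqref{jensen}. Hence
\[
\hs(T^*)-\sigma(T^*)\ge\delta^{2/3}-\delta J(e)/\mu^3>0. \tag*{\qed}
\]

\subsection{Proof of (II)(d)}

The idea is that a graphon with fewest triangles must take the values $0$ or $1$, where $J$ has infinite slope.

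\begin{lemma}\label{L:boundary}
For $0<e<1$, the point $z=(e,g(e))$ is not $\theta$-optimal for any $\theta\in\R^2$.
\end{lemma}

\begin{proof}
By \eqref{bip}, $\delta:=e^3-g(e)>0$. Take $h_n$ and $U$ as in (F4), and put $\gamma:=\PP(U\in\{0,1\})$.

We first show that $\gamma>0$. Put $e_n:=T_1(h_n)$, and for small $\eta>0$ stretch $h_n$ to $k_n:=h_n+\eta(h_n-e_n)$. Then $T_1(k_n)=e_n$. The middle term in \eqref{expand} is non-negative, so
\[
T_2(k_n)-e_n^3\le(1+\eta)^3\big(T_2(h_n)-e_n^3\big).
\]
Hence $\limsup T_2(k_n)\le g(e)-3\eta\delta$. Truncating $k_n$ to $[0,1]$ changes it by at most $\eta$, and only where $h_n\notin(\eta,1-\eta)$. In the limit $n\to\infty$, the change in $L^1$ is thus at most $\eta\,\PP(U\notin(\eta,1-\eta))$. If $\gamma=0$, then this is $o(\eta)$ as $\eta\downarrow0$. A convex combination with the constant $0$ or $1$, with weight $o(\eta)$, then makes the edge density exactly $e$. For small $\eta$ and large $n$, we obtain a graphon with edge density $e$ and triangle density at most $g(e)-3\eta\delta+o(\eta)<g(e)$. This is impossible, so $\gamma>0$.

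Now shrink $h_n$ to $h_n':=(1-\eta)h_n+\frac12\eta$. Then $|T(h_n')-T(h_n)|\le2\eta$. Moving a value towards $\frac12$ never decreases $J$, and at the values $0$ and $1$ the gain is $J(\frac12\eta)$. So
\[
\lim_{n\to\infty}J(h_n')=\E J\big((1-\eta)U+\tfrac12\eta\big)\ge\sigma(z)+\gamma J(\tfrac12\eta).
\]
If $z$ were $\theta$-optimal, then $\gamma J(\frac12\eta)\le2|\theta|\eta$ for all small $\eta$. This is false, because $J(u)/u\to\infty$ as $u\downarrow0$.
\end{proof}

Along \eqref{scallop} we have $\dd t/\dd e=3(\ell-1)c$, and $c$ decreases as $e$ increases. So each scallop is strictly concave, and $T^*$ lies strictly above the chord between its endpoints. Since also $t<e^3<e$, the point $T^*$ is interior by \eqref{interior}. Lemma~\ref{L:boundary} and (F3) now give $\sigma(T^*)<\hs(T^*)$. \qed

\section{Proof of Theorem~\ref{T:counter}}\label{S7}

Put $L(e,t):=t-\frac53e+\frac89$. Then \eqref{goodman} reads
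\begin{equation}\label{L}
L(e,t)\ge2(e-\tfrac23)^2\qquad\text{on }\cA .
\end{equation}
So $L$ vanishes on $\cA$ only at $(\frac23,\frac29)$, the densities of the balanced complete tripartite graph.

\subsection{Proof of (i)}

Under $\Pcan$, the non-negative variable $L(T(G))$ has mean $0$. So $\Pcan$ is supported on the graphs with $T(G)=(\frac23,\frac29)$. Having maximal entropy, it is uniform on them. \qed

\subsection{Proof of (ii) and (iii)}

It suffices to find, in each of the two regions, a point $(e,t)$ with $0<e<1$ and $t<e^3$ that is $\theta$-optimal for some $\theta$. Indeed, Lemma~\ref{L:boundary} then gives $t>g(e)\ge0$, so the point is interior by \eqref{interior}. By (F3) and Theorem~\ref{T:var}(iii), it is the limit of a constraint sequence with $s_\infty=0$. The maxima below exist because $\Gamma$ is compact.

(ii) Let $z_\beta$ maximise $\sigma-\beta L$ over $\cA$, where $\beta>0$. The value at $(\frac23,\frac29)$ is non-negative, so $\beta L(z_\beta)\le\frac12\log2$. By \eqref{L}, $z_\beta\to(\frac23,\frac29)$ as $\beta\to\infty$. Since $\frac18<\frac29<(\frac23)^3$, every large $\beta$ gives a suitable point.

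(iii) Maximise $\sigma(e,t)-200t$ over $\cA$. Replacing $h$ by $\min(h,1-h)$ preserves $J$ and does not increase $T_2$, so there is a maximiser $(e,t)$ with $e\le\frac12$. The graphon $h_{1/4,-1/4}$ has $T_2=0$ and $J=\frac14\log2$. Therefore
\[
\tfrac14\log2+200t\le\sigma(e,t)\le J(e)\le\tfrac12\log2 .
\]
This gives $t\le\frac1{800}\log2<10^{-3}$. It also gives $e>\frac1{10}$, because $J(\frac1{10})<0.17<\frac14\log2$. \qed

\appendix

\section{The Lagrange multipliers}\label{app}

Let $T^*$ be interior, and take $\rho$ as in the proof of Theorem~\ref{T:var}(ii). For large $n$, the point $T_n^*$ lies in the interior of $\conv T(\cG_n)$. So $\Pcan(G)$ is proportional to $\exp(n^2\theta_n\cdot T(G))$ for some $\theta_n\in\R^m$. Relative entropy is non-negative, so every law $Q$ on $\cG_n$ satisfies
\[
n^{-2}S(Q)+\theta_n\cdot\E_QT\le n^{-2}S(\Pcan)+\theta_n\cdot T_n^* .
\]
Taking $Q$ with mean $T_n^*+\rho\theta_n/|\theta_n|$ shows that $|\theta_n|\le(\log2)/(2\rho)$. Taking $Q=P_{n,h}$, and using (F1) for the reverse inequality, shows that every limit point $\theta$ of $(\theta_n)$ satisfies
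\begin{equation}\label{dual}
\sup_h\big[\theta\cdot T(h)+J(h)\big]=\theta\cdot T^*+\hs(T^*).
\end{equation}
Thus $\hs(T^*)-\sigma(T^*)$ is the variational expression in \cite[Theorem 3.4]{HMRS}. It remains to check that \eqref{dual} determines $\theta$ in our counterexamples, so that $(\theta_n)$ converges.

In the Star Model with $\phi_j(T^*)<\hat\phi_j(T^*)$, the function $\hs=\hat\phi_j$ is affine near $T^*$. By \eqref{dual}, $-\theta$ is its slope.

For Theorem~\ref{T:counter}(ii) and (iii) we use two published facts. First, the space of graphons is compact in the cut metric~\cite{LS}, with $T$ continuous and $J$ upper semi-continuous~\cite{CV}. So some graphon $h$ has $T(h)=T^*$ and $J(h)=\sigma(T^*)=\hs(T^*)$. This $h$ attains the supremum in \eqref{dual} for every limit point $\theta$. Second, by \cite[Theorem 6.1]{CD}, any graphon that attains this supremum satisfies
\[
\log\frac{h(x,y)}{1-h(x,y)}=2\theta_1+6\theta_2\int h(x,w)h(w,y)\,\dd w\qquad\text{almost everywhere}.
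\]
If this held for two different $\theta$, then the integral would be constant, and hence so would $h$. That contradicts $t<e^3$.

\end{document}
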